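\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title{The distance problem via iterated maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aldous, Blanc and Curien asked for a description of the possible laws of $d(X,Y)$, where $X$ and $Y$ are i.i.d.\ points of a complete separable metric space. The answer is known for discrete laws (Gross) and for atomless laws (Th\"ale and Tuchel). We give it in general: a law occurs if and only if it charges every interval $(0,\eps)$, or it is discrete with an atom at $0$. We also study the problem in Hilbert space. Every density with $0$ in its support occurs there, but a Baire generic law on $[0,1]$ does not.
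\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\mu$ be a Borel probability measure on a complete separable metric space $(S,d)$, and let $X,Y\sim\mu$ be independent. In the terminology of Aldous, Blanc and Curien \cite{ABC}, the triple $(S,d,\mu)$ \emph{achieves} the law of $d(X,Y)$, and a distribution on $[0,\infty)$ is \emph{feasible} if some triple achieves it. Their \emph{distance problem} is to describe the set of feasible distributions. As recounted in \cite{TT}, it grew out of a question of Aldous \cite{Ald} in which $S$ is a Hilbert space. We call a distribution \emph{Hilbert feasible} if it is achieved by a measure on $\ell^2$.

\subsection{Examples}

The first two examples show that an atom at $0$ may or may not be compatible with a continuous part. The last two are the building blocks of our construction.

\begin{enumerate}
\item \textbf{A feasible mixture}. On the real line, take $\mu=m\delta_0+(1-m)\mathrm{Exp}(1)$. Unless both samples are $0$, their distance is exponential, so $\mu$ achieves $m^2\delta_0+(1-m^2)\mathrm{Exp}(1)$.

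\item \textbf{An infeasible mixture}. If $0<p<1$ and $\lambda$ is an atomless law whose support avoids $0$, then $p\delta_0+(1-p)\lambda$ is not feasible \cite[Proposition 2.2]{ABC}.

\item \label{ex:max}\textbf{The maximum}. Let the distance between two distinct nonnegative numbers be the larger of the two. If $F$ is a continuous distribution function, then two independent samples from $\sqrt F$ are at a distance distributed according to $F$. This is the non-example of \cite[Section 1.2]{Gro}. It is disqualified because the space is not separable.

\item \label{ex:hilbert}\textbf{The maximum in Hilbert space}. Given countably many numbers $t_i\ge0$, consider the vectors $v_i=2^{-1/2}(\one_{[0,t_i]},\sqrt{t_i}\,e_i)$ in $L^2[0,\infty)\oplus\ell^2$. For $i\ne j$,
\[
\|v_i-v_j\|^2=\tfrac12\left(|t_i-t_j|+t_i+t_j\right)=\max(t_i,t_j).
\]
This is an instance of the theorem of Timan and Vestfrid \cite{TV} that separable ultrametric spaces embed isometrically in $\ell^2$.
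\end{enumerate}

\subsection{Results}

Aldous, Blanc and Curien proved that the support of a feasible distribution contains $0$, and that this condition suffices when the support is finite. They conjectured that it also suffices for distributions with a density. Gross \cite{Gro} proved sufficiency for all discrete distributions (those carried by a countable set), and for densities on $[0,1]$ which are bounded above and below by positive constants. Th\"ale and Tuchel \cite{TT} then proved it for all atomless distributions, which settled the conjecture. Their spaces are proper, meaning that closed bounded sets are compact.

These theorems leave open the distributions which have both atoms and a continuous part, where the support condition is no longer sufficient. Our first result is a complete solution of the distance problem. We say that a measure $\theta$ \emph{accumulates at $0$} if $\theta((0,\eps))>0$ for every $\eps>0$.

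\begin{thm}\label{thm:main}
A distribution $\theta$ on $[0,\infty)$ is feasible if and only if at least one of the following holds:
\begin{enumerate}
\item[(A)] $\theta$ accumulates at $0$;
\item[(B)] $\theta$ is discrete and $\theta(\{0\})>0$.
\end{enumerate}
Under (A), the space may be taken to be proper. A compact space achieving $\theta$ exists if and only if either $\theta$ satisfies (A) and has bounded support, or $\theta$ satisfies (B) and has finite support.
\end{thm}

The proof places a small copy of Example \ref{ex:max} inside each cell of a fine partition, and iterates. Its outline is that of \cite{TT}: the distances between components produce most of $\theta$, while the distances inside components are sent to smaller scales and deducted from the mass available there. Our version differs in two ways. First, we work on $(0,1)$ through quantile functions, which allows atoms to be split; the part of $(0,1)$ which is never used collapses to a point and produces the atom at $0$. Second, the distances at all scales are monotone with respect to a single linear order. With a suitable choice of the monotone functions, this gives an explicit isometric embedding into $\ell^2$, and with it our second result.

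\begin{thm}\label{thm:hilbert}
Let $\theta$ be a distribution on $[0,\infty)$.
\begin{enumerate}
\item If the absolutely continuous part of $\theta$ accumulates at $0$, then $\theta$ is Hilbert feasible. If in addition $\theta$ has bounded support, it is achieved on a compact subset of $\ell^2$.
\item If $\theta$ is discrete and $0\in\supp\theta$, then $\theta$ is achieved on a closed ultrametric subset of $\ell^2$. No other distribution is achieved by a separable ultrametric space.
\end{enumerate}
\end{thm}

In particular, the conjecture of Aldous, Blanc and Curien is true in Hilbert space, with no regularity assumption on the density, and so are both theorems of \cite{Gro}. The theorem of Th\"ale and Tuchel, on the other hand, fails there for most atomless laws.

\begin{thm}\label{thm:generic}
In the space of distributions on $[0,1]$ with the topology of weak convergence, the Hilbert feasible distributions form a meagre set. Consequently, there is an atomless distribution with support $[0,1]$ which is feasible but not Hilbert feasible.
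\end{thm}

Theorems \ref{thm:hilbert} and \ref{thm:generic} do not amount to a characterization in Hilbert space. The remaining case is the following.

\begin{problem}
Among the non-discrete distributions which accumulate at $0$ and are singular near $0$, which are Hilbert feasible?
\end{problem}

\section{Proof of Theorem \ref{thm:main}}

We first describe a family of pseudometrics on the unit interval, and then show how to tune their distance distribution. We write $|A|$ for the Lebesgue measure of a set, $|\nu|$ for the total mass of a measure, and $\osc_C r=\sup_C r-\inf_C r$. For a bounded open interval $C$, let $\tau_C:C\to(0,1)$ be the increasing affine bijection. The \emph{quantile function} of a finite nonzero measure $\nu$ on $[0,\infty)$ is
\[
Q_\nu(u)=\inf\{t\ge0:\nu([0,t])\ge u|\nu|\},\qquad 0<u<1.
\]
It is nondecreasing, it maps Lebesgue measure to $\nu/|\nu|$, and its values lie in every interval which carries $\nu$.

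\paragraph{Towers}

A \emph{subdivision} of an open interval is a countable family of disjoint nonempty open subintervals, called \emph{cells}, whose union has full measure in it. A \emph{tower} is made of the following.

\begin{enumerate}
\item \textbf{The cells}. We are given subdivisions $\cP_0,\cP_1,\ldots$ of $(0,1)$, where $\cP_0=\{(0,1)\}$ and every cell of $\cP_{n+1}$ is contained in a cell of $\cP_n$. Let $\Omega$ be the set of points which belong to a cell of every $\cP_n$. It is a Borel set of full measure. For $y\in\Omega$, let $a_n(y)$ be the left endpoint of the cell of $\cP_n$ containing $y$.

\item \textbf{The functions}. We are given functions $r_n:\Omega\to[0,\infty)$, $n\ge0$, such that $r_n$ is nondecreasing on each cell of $\cP_n$, and such that $r_0\ge r_1\ge\cdots$ and $r_n\to0$ pointwise. We set $r_\infty=0$.

\item \textbf{The distance}. For $x,y\in\Omega$, let $n(x,y)\in\{0,1,\ldots,\infty\}$ be the supremum of the $n$ for which $x$ and $y$ share a cell of $\cP_n$, and set
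\[
d(x,y)=r_{n(x,y)}\left(\max(x,y)\right).
\]
\end{enumerate}

The function $d$ is Borel, symmetric, and zero on the diagonal. The \emph{law of the tower} is the law of $d(X,Y)$ for independent uniform $X,Y\in\Omega$. When $x<y$, we have $n(x,y)=n$ exactly when $a_n(y)<x\le a_{n+1}(y)$. Hence for finite $n$ and Borel sets $A$ and $B$,
\begin{equation}\label{eq:law}
\Prob\left[d(X,Y)\in A,\ n(X,Y)=n,\ \max(X,Y)\in B\right]
=2\int_B\one_{r_n(y)\in A}\left(a_{n+1}(y)-a_n(y)\right)dy.
\end{equation}

\begin{defn}
A tower is \emph{admissible} if $r_n(z)-r_n(y)\le r_m(z)$ whenever $n<m<\infty$ and $y<z$ share a cell of $\cP_m$. It is \emph{steep} if for all $n\ge1$ the function $r_n-r_{n-1}$ is nondecreasing on each cell of $\cP_n$. It is \emph{flat} if for all $n\ge1$ both $r_{n-1}$ and $r_n$ are constant on each cell of $\cP_n$.
\end{defn}

Flat towers are both admissible and steep. Steepness will only be used in Section \ref{sec:hilbert}.

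\begin{prop}\label{prop:metric}
In an admissible tower, $d$ is a pseudometric. In a flat tower, $d$ satisfies the ultrametric inequality and $(\Omega,d)$ is separable.
\end{prop}

\begin{proof}
Let $x<y<z$ and $n=n(x,z)$. Since cells are intervals, $n=\min(n(x,y),n(y,z))$. Therefore $d(y,z)\le r_n(z)$ and $d(x,y)\le r_n(y)\le r_n(z)$, so $d(x,z)=r_n(z)$ is the largest of the three distances. If $n(y,z)=n$, then $d(x,z)=d(y,z)$. Otherwise $n(x,y)=n<m:=n(y,z)$, and
\[
d(x,z)-d(x,y)=r_n(z)-r_n(y)\le r_m(z)=d(y,z),
\]
where the case $m=\infty$ follows from admissibility by taking a limit. This proves the triangle inequality.

In a flat tower the difference $r_n(z)-r_n(y)$ above vanishes, so the largest of the three distances is always attained twice. Moreover, for $n\ge1$ the cell of $\cP_n$ containing $x$ has $d$-diameter at most $r_n(x)$, which tends to $0$. Choosing a point of $\Omega$ in every cell thus gives a countable dense set.
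\end{proof}

\paragraph{Choosing the functions}

The function $r_0$ will have to produce a prescribed measure exactly. To this end we cut the measure into small ordered pieces. A \emph{$\delta$-slicing} of a finite measure $\nu$ on $[0,\infty)$ is a decomposition $\nu=\sum_{i\in I}\nu_i$ into nonzero measures, indexed by a countable linearly ordered set, such that $|\nu_i|\le\delta$, the support of $\nu_i$ has diameter at most $\delta$, and $\max\supp\nu_i\le\min\supp\nu_j$ whenever $i<j$. We use two kinds.

\begin{enumerate}
\item \textbf{Grid slicing}. Restrict $\nu$ to the intervals $[l\delta,(l+1)\delta)$, $l=0,1,\ldots$. Cut each nonzero restriction $\lambda$ into $N\ge|\lambda|/\delta$ slices of equal mass, namely $|\lambda|$ times the images under $Q_\lambda$ of Lebesgue measure on $(0,\frac1N),\ldots,(\frac{N-1}N,1)$. Only finitely many slices have support meeting any given bounded set.
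\item \textbf{Atomic slicing}. If $\nu$ is discrete, split each atom into finitely many atoms of mass at most $\delta$, and order these by location, breaking ties arbitrarily. Here the order on $I$ may be dense.
\end{enumerate}

For $I$ finite or $I=\mathbb N$, the equations for the lengths in the next proposition were solved in \cite[Section 2.4]{TT} using the intermediate value theorem. A monotone iteration handles all countable orders.

\begin{prop}\label{prop:top}
Let $0<b\le1$, let $\nu$ be a nonzero measure with $\kappa:=b^2-|\nu|>0$, and let $(\nu_i)_{i\in I}$ be a $\delta$-slicing of $\nu$ with $\delta\le\kappa^2$. Then there are $b'\in(0,b)$ and a subdivision of $(b',b)$ into cells $C_i=(s_i,s_i+m_i)$, arranged from left to right in the order of $I$, such that
\[
2s_im_i=|\nu_i|\qquad\text{and}\qquad m_i\le\delta/\sqrt{2\kappa}.
\]
The function $r$ which equals $Q_{\nu_i}\circ\tau_{C_i}$ on $C_i$ is nondecreasing on $\bigcup_i C_i$, and for every Borel set $A$,
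\begin{equation}\label{eq:top}
\sum_{i\in I}2s_i\left|\{y\in C_i:r(y)\in A\}\right|=\nu(A).
\end{equation}
\end{prop}

\begin{proof}
Write $q_i=|\nu_i|$, and consider the vectors $m=(m_i)_{i\in I}$ with $0\le m_i\le q_i/\sqrt{2\kappa}$. They satisfy $\sum_i m_i^2\le\delta|\nu|/(2\kappa)\le\kappa/2$, and so
\[
s_i(m):=\Big(b^2-\sum_{j\ge i}(q_j+m_j^2)\Big)^{1/2}\ge\sqrt{\kappa/2}.
\]
The map $T(m)_i=q_i/(2s_i(m))$ therefore sends this set of vectors into itself. It preserves the coordinatewise order, so its iterates starting from $0$ increase to a limit $m$, and $T(m)=m$ by monotone convergence.

Set $s_i=s_i(m)$ and $(b')^2=b^2-\sum_j(q_j+m_j^2)\ge\kappa/2$. Then $2s_im_i=q_i$, and
\[
(s_i+m_i)^2=s_i^2+q_i+m_i^2=b^2-\sum_{j>i}(q_j+m_j^2).
\]
Thus the intervals $(s_i^2,(s_i+m_i)^2)$ are disjoint, are ordered as $I$, and lie in $((b')^2,b^2)$. Their lengths add up to $b^2-(b')^2$, so they subdivide this interval. Taking square roots gives the required subdivision. The function $r$ is nondecreasing because the supports of the slices are ordered, and the $i$th term of (\ref{eq:top}) equals $2s_im_i\nu_i(A)/q_i=\nu_i(A)$.
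\end{proof}

Less is required of the functions $r_n$ with $n\ge1$: the measures which they produce only need to be dominated by $\theta$.

\begin{prop}\label{prop:deep}
Let $J\subset(0,\infty)$ be a bounded interval with $\theta(J)>0$. There are constants $w,M>0$ such that for every bounded open interval $C$ and every nondecreasing $r:C\to\R$ with $\osc_Cr\le w$, there is a nondecreasing $\tilde r:C\to J$ satisfying
\begin{equation}\label{eq:dominated}
\left|\{y\in C:\tilde r(y)\in A\}\right|\le M\,|C|\,\theta(A\cap J)\qquad\text{for all Borel }A.
\end{equation}
Moreover, either one of the following may be arranged under the stated hypothesis.
\begin{enumerate}
\item[(a)] If $\theta$ has an atom in $J$, then $\tilde r$ is constant.
\item[(b)] If the absolutely continuous part of $\theta$ charges $J$, then $\tilde r-r$ is nondecreasing.
\end{enumerate}
\end{prop}

\begin{proof}
For the basic statement, take $\tilde r=Q_{\theta|_J}\circ\tau_C$, $M=1/\theta(J)$ and $w=1$. For (a), let $\tilde r$ be identically equal to an atom $t\in J$, with $M=1/\theta(\{t\})$ and $w=1$.

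For (b), choose $c>0$ and a Borel set $E\subseteq J$ with $|E|>0$ such that $\theta(A)\ge c|A\cap E|$ for all Borel $A$. Let $Q$ be the quantile function of Lebesgue measure on $E$. Since $|E\cap[0,Q(u)]|=u|E|$, we have
\[
Q(v)-Q(u)\ge(v-u)|E|\qquad\text{for }u<v.
\]
Take $w=|E|/2$, and define
\[
h(y)=\frac{r(y)-\inf_Cr}{|E|}+\frac{\tau_C(y)}2\in(0,1),\qquad\tilde r=Q\circ h.
\]
For $y<z$ we get $\tilde r(z)-\tilde r(y)\ge(h(z)-h(y))|E|\ge r(z)-r(y)\ge0$, so both $\tilde r$ and $\tilde r-r$ are nondecreasing. We also have $h(z)-h(y)\ge(z-y)/(2|C|)$, so $h$ is injective with a $2|C|$-Lipschitz inverse. Hence
\[
|\tilde r^{-1}(A)|\le2|C|\,|Q^{-1}(A)|=2|C|\frac{|A\cap E|}{|E|}\le\frac{2}{c|E|}\,|C|\,\theta(A\cap J).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:tower}
Let $\theta$ be a distribution on $[0,\infty)$.
\begin{enumerate}
\item If $\theta$ accumulates at $0$, then it is the law of an admissible tower in which every $d$-bounded set is totally bounded.
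\item If the absolutely continuous part of $\theta$ accumulates at $0$, then this tower may also be taken to be steep.
\item If $\theta$ is discrete and $0\in\supp\theta$, then $\theta$ is the law of a flat tower.
\end{enumerate}
\end{prop}

\begin{proof}
Write $p=\theta(\{0\})$. Until the last step we assume that $\theta$ accumulates at $0$.

\textbf{Scales}: Choose $\infty=\eps_0>\eps_1>\eps_2>\cdots$ tending to $0$ so that $\theta$ charges each interval $J_k=[\eps_{k+1},\eps_k)$. For part 2, choose them so that the absolutely continuous part charges each $J_k$. Let $\theta_k=\theta|_{J_k}$. For $k\ge1$, let $w_k,M_k$ be the constants of Proposition \ref{prop:deep} for $J_k$, and set
\[
\delta_k=\min\left(w_k,\ \eps_{k+1},\ \frac1{4M_k}\right).
\]
For part 2 we always use version (b) of that proposition, and for part 3 version (a). We use grid slicings for parts 1 and 2, and atomic slicings for part 3.

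We will choose numbers $1=b_0>b_1>\cdots>0$, and build the tower over the \emph{blocks} $B_j=(b_{j+1},b_j)$ one after the other. Building over $B_j$ means defining, for all $n\ge1$, the cells of $\cP_n$ which subdivide $B_j$, and defining all the functions $r_0,r_1,\ldots$ there. On $B_j$, the function $r_n$ will take values in $J_{j+n}$. In view of (\ref{eq:law}), the contribution of $B_j$ to the scale $J_{j+n}$ is the measure
\[
\gamma_{j,j+n}(A)=2\int_{B_j}\one_{r_n(y)\in A}\left(a_{n+1}(y)-a_n(y)\right)dy,\qquad n\ge0.
\]
As $a_0=0$, it depends only on what is built over $B_j$. We will ensure that for every $j\ge0$,
\begin{align}
\sum_{i\le j}\gamma_{i,j}&=\theta_j,\label{eq:exact}\\
\gamma_{j,k}&\le\tfrac12|B_j|\,\theta_k\qquad\text{for all }k>j,\label{eq:small}\\
\sum_{k\ge j}|\gamma_{j,k}|&=b_j^2-b_{j+1}^2.\label{eq:mass}
\end{align}

\textbf{The first level of a block}: Let $j\ge0$, and suppose that the blocks with index less than $j$ have been built and satisfy (\ref{eq:exact})--(\ref{eq:mass}). Their total length is at most $1$, so by (\ref{eq:small}), for every $k\ge j$,
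\begin{equation}\label{eq:left}
\tfrac12\theta_k\le\theta_k-\sum_{i<j}\gamma_{i,k}\le\theta_k.
\end{equation}
Summing (\ref{eq:mass}) over these blocks and using (\ref{eq:exact}) gives $1-b_j^2=\sum_{k<j}|\theta_k|+\sum_{k\ge j}\sum_{i<j}|\gamma_{i,k}|$. Since $1=p+\sum_k|\theta_k|$, this reads
\begin{equation}\label{eq:budget}
b_j^2=p+\sum_{k\ge j}\Big(|\theta_k|-\sum_{i<j}|\gamma_{i,k}|\Big).
\end{equation}
Let $\nu=\theta_j-\sum_{i<j}\gamma_{i,j}$. By (\ref{eq:left}), this is a nonzero positive measure carried by $J_j$, and it is discrete if $\theta$ is. The term $k=j$ in (\ref{eq:budget}) is $|\nu|$ and the later terms are positive, so $\kappa=b_j^2-|\nu|>0$.

Apply Proposition \ref{prop:top} with $b=b_j$ to a $\delta$-slicing of $\nu$, where $\delta=\min(\kappa^2,\delta_{j+1},\delta_{j+1}\sqrt{2\kappa})$. Set $b_{j+1}=b'$, let the $C_i$ be the cells of $\cP_1$ in $B_j$, and let $r_0=r$ on these cells. Then $r_0$ takes values in $J_j$, and (\ref{eq:top}) says that $\gamma_{j,j}=\nu$. This is (\ref{eq:exact}).

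\textbf{The deeper levels of a block}: By the choice of $\delta$, the following holds for $n=1$. Every cell $C\in\cP_n$ in $B_j$ satisfies
\begin{equation}\label{eq:fine}
|C|\le\delta_{j+n},\qquad\text{and }r_0,\ldots,r_{n-1}\text{ are nondecreasing on }C\text{ with oscillation at most }\delta_{j+n}.
\end{equation}
Given (\ref{eq:fine}) for some $n\ge1$, define $r_n$ on each such $C$ to be the function $\tilde r$ of Proposition \ref{prop:deep}, applied with $J=J_{j+n}$ and $r=r_{n-1}$. The functions $r_0,\ldots,r_n$ are now bounded and nondecreasing on $C$. Preimages of intervals under them are intervals, so by removing finitely many points we can subdivide $C$ into cells which satisfy (\ref{eq:fine}) for $n+1$. These are the cells of $\cP_{n+1}$ in $C$. By induction on $n$, this builds the whole block.

For $n\ge1$ and $y\in C\in\cP_n$ we have $a_{n+1}(y)-a_n(y)\le|C|$. Writing $k=j+n$ and using (\ref{eq:dominated}) and (\ref{eq:fine}),
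\[
\gamma_{j,k}\le\sum_{C\in\cP_n,\ C\subseteq B_j}2M_k|C|^2\,\theta_k\le2M_k\delta_k|B_j|\,\theta_k\le\tfrac12|B_j|\,\theta_k,
\]
which is (\ref{eq:small}). The lengths of the cells tend to $0$, so $a_n(y)\to y$ almost everywhere in $B_j$. The sum in (\ref{eq:mass}) therefore telescopes to $2\int_{B_j}y\,dy=b_j^2-b_{j+1}^2$. This completes the induction on $j$.

\textbf{The law}: By (\ref{eq:left}) and (\ref{eq:budget}), $p\le b_j^2\le\theta([0,\eps_j))$, so $b_j\to\sqrt p$. If $p>0$, we make $(0,\sqrt p)$ a cell of every $\cP_n$, $n\ge1$, and set all the functions $r_0,r_1,\ldots$ to $0$ on it. Each $\cP_n$ is now a subdivision of $(0,1)$. Since $r_n$ maps $B_j$ into $J_{j+n}$, the functions $r_n$ decrease to $0$, and $r_0$ is nondecreasing on all of $\Omega$. We have thus obtained a tower. The event $\max(X,Y)<\sqrt p$ has probability $p$ and gives distance $0$. Outside it, $n(X,Y)$ is almost surely finite. By (\ref{eq:law}) and (\ref{eq:exact}), the law of the tower is
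\[
p\delta_0+\sum_{k\ge0}\sum_{j\le k}\gamma_{j,k}=p\delta_0+\sum_{k\ge0}\theta_k=\theta,
\]
where $\delta_0$ is the Dirac mass at $0$.

\textbf{Admissibility, steepness and flatness}: All three are trivial on $(0,\sqrt p)$. If $C\in\cP_m$ lies in $B_j$ and $n<m$, then $\osc_Cr_n\le\delta_{j+m}\le\eps_{j+m+1}\le\inf_Cr_m$, so the tower is admissible. In part 2 it is steep, by Proposition \ref{prop:deep}(b). In part 3 it is flat: $r_0$ is constant on the cells of $\cP_1$ because the slicings are atomic, and for $n\ge1$, $r_n$ is constant on the cells of $\cP_n$ by Proposition \ref{prop:deep}(a).

\textbf{Total boundedness}: Consider parts 1 and 2, and let $U\subseteq\Omega$ be a $d$-ball with center $x$. The function $r_0$ is bounded on $U$. Indeed, it is bounded on the cell of $\cP_1$ containing $x$ and to the left of this cell, while $r_0(y)=d(x,y)$ for $y$ to the right of it. Now fix $k\ge1$. Since we used grid slicings, $U$ meets only finitely many cells of $\cP_1$ in $B_0\cup\cdots\cup B_{k-1}$, and hence only finitely many cells of $\cP_k$ there. Together with $(0,b_k)$, these cells cover $U$, and each set in this finite cover has $d$-diameter at most $\eps_k$.

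\textbf{The remaining case of part 3}: Suppose that $\theta$ is discrete, has $0$ in its support, and does not accumulate at $0$. Then $p>0$. If $p=1$, take all $r_n=0$. Otherwise, apply Proposition \ref{prop:top} with $b=1$ to an atomic $p^2$-slicing of $\nu=\theta|_{(0,\infty)}$. For all $n\ge1$, let $\cP_n$ consist of $(0,b')$ and the cells $C_i$, and let $r_n=0$. Let $r_0$ be $0$ on $(0,b')$ and $r$ on the other cells. This tower is flat. By (\ref{eq:law}) and (\ref{eq:top}), its law agrees with $\nu$ on $(0,\infty)$, so it is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(S,d,\mu)$ achieves $\theta$. By separability, $\mu$ is carried by its support. Any two balls centered in the support have positive product measure, so
\begin{equation}\label{eq:support}
d(x,y)\in\supp\theta\qquad\text{for all }x,y\in\supp\mu.
\end{equation}
If (A) fails, then distinct points of $\supp\mu$ are at distance at least some fixed $\eps>0$. The set $\supp\mu$ is then countable, so $\theta$ is discrete and $\theta(\{0\})=\sum_x\mu(\{x\})^2>0$. This is (B). If $S$ is compact, then $\theta$ has bounded support, and if (A) fails as well, then $\supp\mu$ and $\supp\theta$ are finite.

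Conversely, take the tower of Proposition \ref{prop:tower}, using part 1 under (A) and part 3 under (B). By Propositions \ref{prop:metric} and \ref{prop:tower}, $(\Omega,d)$ is a separable pseudometric space. Identify points at distance $0$, let $S$ be the completion, and let $\pi:\Omega\to S$ be the natural map. Every open subset of $S$ is a countable union of balls centered in $\pi(\Omega)$, and the functions $d(x,\cdot)$ are Borel on $\Omega$, so $\pi$ is Borel. The image $\mu$ of Lebesgue measure under $\pi$ achieves $\theta$.

Under (A), bounded subsets of $S$ are totally bounded, so $S$ is proper. If $\theta$ also has bounded support, then $\supp\mu$ is bounded by (\ref{eq:support}), and is therefore a compact space achieving $\theta$. If $\theta$ satisfies (B) and has finite support, then the last step in the proof of Proposition \ref{prop:tower} uses finitely many cells, and $S$ is finite.
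\end{proof}

\section{Proof of Theorem \ref{thm:hilbert}}\label{sec:hilbert}

As in Example \ref{ex:hilbert}, the embedding rests on the covariance identity of Brownian motion, $\langle\one_{[0,s]},\one_{[0,t]}\rangle=\min(s,t)$. If $g\ge0$ is nonincreasing, then $g(\max(x,y))=\min(g(x),g(y))$ is an inner product. In a steep tower this applies to each difference $r_{n-1}-r_n$, and the resulting inner products telescope.

\begin{prop}\label{prop:embed}
For every steep tower there is a Borel map $\Phi:\Omega\to\ell^2$ such that
\[
\|\Phi(x)-\Phi(y)\|^2=d(x,y)\qquad\text{for all }x,y\in\Omega.
\]
\end{prop}

\begin{proof}
There are countably many cells, so the Hilbert space
\[
H=L^2[0,\infty)\oplus\bigoplus_{n\ge1}\bigoplus_{C\in\cP_n}L^2[0,\infty)
\]
is isometric to $\ell^2$. For $n\ge1$, the function $g_n=r_{n-1}-r_n$ is nonnegative, and is nonincreasing on each cell of $\cP_n$. Let $\sqrt2\,\Phi(x)$ be the vector whose first component is $\one_{[0,r_0(x)]}$, and whose $(n,C)$ component is $\one_{[0,g_n(x)]}$ if $x\in C$ and $0$ otherwise. Since $r_n\to0$,
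\[
2\|\Phi(x)\|^2=r_0(x)+\sum_{n\ge1}g_n(x)=2r_0(x).
\]
Thus $\Phi(x)\in H$, and $\Phi$ is Borel because each of its components is. Let $x<y$ and $N=n(x,y)$, possibly infinite. Then $r_0(x)\le r_0(y)$, while $g_n(x)\ge g_n(y)$ for $1\le n\le N$. For $n>N$ the two points lie in different cells. Therefore
\[
2\langle\Phi(x),\Phi(y)\rangle=r_0(x)+\sum_{n=1}^Ng_n(y)=r_0(x)+r_0(y)-r_N(y).
\]
The last two displays give $\|\Phi(x)-\Phi(y)\|^2=r_N(y)=d(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Let $\sigma$ be the image of $\theta$ under $t\mapsto t^2$. This map is a homeomorphism of $[0,\infty)$ and a diffeomorphism of $(0,\infty)$, so $\sigma$ inherits either hypothesis from $\theta$. By part 2 or part 3 of Proposition \ref{prop:tower}, $\sigma$ is the law of a steep tower. Let $\Phi$ be given by Proposition \ref{prop:embed}, let $S$ be the closure of $\Phi(\Omega)$, and let $\mu$ be the image of Lebesgue measure under $\Phi$. The squared distance between two independent samples from $\mu$ has law $\sigma$, so $\mu$ achieves $\theta$.

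Under the first hypothesis, bounded subsets of $S$ are totally bounded. If $\theta$ has bounded support, it follows from (\ref{eq:support}) that $\supp\mu$ is compact. Under the second hypothesis the tower is flat, so $d$ satisfies the ultrametric inequality. This inequality survives taking square roots and closures, so $S$ is ultrametric.

Finally, in an ultrametric space the distance between two distinct points is unchanged when they are replaced by sufficiently close points of a dense set. A separable ultrametric space thus has only countably many distances, as is well known. Any distribution it achieves is discrete, and has $0$ in its support by (\ref{eq:support}).
\end{proof}

\section{Proof of Theorem \ref{thm:generic}}

In a general metric space, the distances between two large equilateral sets can be chosen freely within a suitable interval. In Hilbert space, most of these distances must be nearly equal. The next proposition is a limiting form of this rigidity. For probability measures $\alpha,\beta$ on $\ell^2$, let $D(\alpha,\beta)$ be the law of $\|X-Y\|$, where $X\sim\alpha$ and $Y\sim\beta$ are independent.

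\begin{prop}\label{prop:rigid}
Let $\alpha_n,\beta_n$ be Borel probability measures on the closed unit ball of $\ell^2$. Suppose that $D(\alpha_n,\alpha_n)$, $D(\beta_n,\beta_n)$ and $D(\alpha_n,\beta_n)$ converge weakly, and that the first two limits have finite support. Then the third limit is discrete.
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\cM$ be the compact metrizable space of distributions on $[0,1]$. For a rational $a\in(0,\frac12)$ and a positive integer $L$, let $\cF_{a,L}$ be the set of $\theta\in\cM$ for which there are probability measures $\alpha,\beta$ on the closed unit ball of $\ell^2$ with
\begin{equation}\label{eq:witness}
D(\alpha,\alpha)\le L\theta|_{[0,a]},\qquad D(\beta,\beta)\le L\theta|_{[0,a]},\qquad D(\alpha,\beta)\le L\theta|_{[2a,1]}.
\end{equation}
Every Hilbert feasible $\theta\in\cM$ other than the Dirac mass at $0$ belongs to one of these sets. Indeed, suppose that $\mu$ achieves $\theta$. Its support contains two points $x\ne y$ and has diameter at most $1$ by (\ref{eq:support}), so after a translation it lies in the unit ball. Take a positive rational $a\le\|x-y\|/3$, and let $\alpha$ and $\beta$ be $\mu$ conditioned on the balls of radius $a/2$ around $x$ and $y$. Both are bounded by multiples of $\mu$, so (\ref{eq:witness}) holds for large $L$.

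It remains to show that $\cF_{a,L}$ is nowhere dense. Let $\cG_a$ be the set of $\theta\in\cM$ such that $\theta|_{[0,a]}$ has finite support and $\theta|_{[2a,1]}$ is atomless. This set is dense: start from a finitely supported distribution, and spread each atom in $[2a,1]$ over a short subinterval of $[2a,1]$. Suppose that some $\theta\in\cG_a$ is a limit of distributions in $\cF_{a,L}$, with corresponding measures $\alpha_n,\beta_n$. Along a subsequence, the three laws on the left-hand sides of (\ref{eq:witness}) converge. Testing against nonnegative continuous functions shows that the limits are at most $L\theta$, and they are carried by the closed sets $[0,a]$, $[0,a]$ and $[2a,1]$ respectively. The first two limits thus have finite support and the third is an atomless probability measure, which contradicts Proposition \ref{prop:rigid}. So the closure of $\cF_{a,L}$ misses the dense set $\cG_a$, and the Hilbert feasible distributions form a meagre set.

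The set of atomless distributions with support $[0,1]$ is the intersection of the open sets $\{\theta:\max_t\theta(\{t\})<1/n\}$, $n\ge1$, and $\{\theta:\theta(U)>0\}$, where $U$ ranges over the nonempty open subintervals of $[0,1]$ with rational endpoints. It is dense, since it contains every positive density. By the Baire category theorem, it contains a distribution which is not Hilbert feasible. This distribution is feasible by Theorem \ref{thm:main}.
\end{proof}

In the proof of the proposition, we pass to a limit in which part of the norm of a vector may escape to infinity, and we record the full norm in a separate coordinate. This is the structure which appears in the Dovbysh--Sudakov representation of exchangeable Gram matrices \cite{DS,Pan}. We give a direct argument for the case at hand.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
\textbf{Coordinates}: Let $\rho_n=\alpha_n+\beta_n$. The operator $v\mapsto\int\langle x,v\rangle x\,d\rho_n(x)$ is positive with trace at most $2$, and $\rho_n$ is carried by the orthogonal complement of its kernel. Map this complement isometrically into $\ell^2$ by sending an orthonormal basis of eigenvectors, in nonincreasing order of eigenvalues, to the standard vectors $e_1,e_2,\ldots$. This does not change the distance laws. We may therefore assume that $\int x_ix_j\,d\rho_n=0$ for $i\ne j$ and that $\int x_i^2\,d\rho_n\le2/i$. Then for all $n$ and $k\ge1$,
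\begin{equation}\label{eq:tail}
\iint\Big(\sum_{i>k}x_iy_i\Big)^2d\rho_n(x)\,d\rho_n(y)=\sum_{i>k}\Big(\int x_i^2\,d\rho_n\Big)^2\le\frac4k.
\end{equation}

\textbf{The limit}: Let $Z$ be the product of the closed unit ball of $\ell^2$ and $[0,1]$, with the compact metrizable topology of coordinatewise convergence. View $\alpha_n$ and $\beta_n$ as measures on $Z$ through the map $x\mapsto(x,\|x\|^2)$. Along a subsequence, they converge weakly to probability measures $\alpha$ and $\beta$ on $Z$. For $u=(x,s)$ and $v=(y,t)$ in $Z$, set
\[
K(u,v)=s+t-2\langle x,y\rangle,\qquad K_k(u,v)=s+t-2\sum_{i\le k}x_iy_i.
\]
Let $f:\R\to\R$ be bounded and $1$-Lipschitz. Each $K_k$ is continuous, so
\[
\int f(K_k)\,d(\alpha_n\otimes\beta_n)\longrightarrow\int f(K_k)\,d(\alpha\otimes\beta).
\]
By (\ref{eq:tail}), replacing $K_k$ by $K$ changes the left-hand side by at most $4/\sqrt k$, uniformly in $n$. By dominated convergence, the change in the right-hand side also tends to $0$ as $k\to\infty$. So the same convergence holds for $K$. Under $\alpha_n\otimes\beta_n$ the function $K$ is the squared distance, and hence the law of $K$ under $\alpha\otimes\beta$ is the image of $\lim D(\alpha_n,\beta_n)$ under squaring. The same argument applies to $\alpha\otimes\alpha$ and $\beta\otimes\beta$.

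\textbf{Discreteness}: By hypothesis, there is a finite set $F$ such that $K\in F$ almost surely under $\alpha\otimes\alpha$. We now give $Z$ the norm topology. This topology is separable, has the same Borel sets as before, and makes $K$ continuous. If $W$ is the support of $\alpha$ in it, then $K(W\times W)\subseteq F$. Fix $u=(x,s)\in W$. Since $F$ is finite, every $v=(y,t)\in W$ close enough to $u$ satisfies $K(u,u)=K(u,v)=K(v,v)$. The identity
\[
2K(u,v)-K(u,u)-K(v,v)=2\|x-y\|^2
\]
gives $x=y$, and then $K(u,u)=K(v,v)$ gives $s=t$. Every point of $W$ is therefore isolated, so $W$ is countable and $\alpha$ is discrete. Likewise $\beta$ is discrete, and hence so is the law of $K$ under $\alpha\otimes\beta$.
\end{proof}

\begin{rem}
In part 1 of Theorem \ref{thm:hilbert}, it is not enough to assume that $\theta$ is feasible and has a nonzero absolutely continuous part. Consider $\theta=\frac12\nu+\frac12U[\frac34,1]$, where $\nu$ is a distribution on $[0,\frac14]$. If $\theta$ is Hilbert feasible, then the proof of Theorem \ref{thm:generic} places it in $\cF_{1/4,L}$ for some $L$. The set of $\nu$ for which $\theta$ lies in the closure of $\cF_{1/4,L}$ is closed and contains no finitely supported distribution, so it is nowhere dense. For a generic $\nu$, then, $\theta$ accumulates at $0$ but is not Hilbert feasible.
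\end{rem}

\end{document}
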